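\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The maximal function of the Devil's staircase: a short proof]{A short proof that the maximal function \\ of the Devil's staircase is absolutely continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 26A45, 26A46.}
\keywords{Maximal operator, absolute continuity, singular function, bounded variation.}

\begin{abstract}
Gonz\'alez-Riquelme and Kosz showed that $Mf$, the centered Hardy--Littlewood maximal function of $f$, is absolutely continuous when $f$ is the distribution function of a finite sum of Ahlfors regular measures of dimensions less than one. We give a one-page proof of their theorem. It rests on an inequality, obtained from Fubini's theorem, which bounds the increments of $f$ near a point by an average of $Mf-f$ to the left of that point. In a separate section we combine the same inequality with Kurka's variation bound to show that $Mf$ is absolutely continuous for every continuous function $f$ of bounded variation.
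\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The regularity theory of maximal functions goes back to Kinnunen \cite{Kinnunen}, who proved that the centered Hardy--Littlewood maximal operator
\[
Mf(x)\coloneqq\sup_{r>0}A_r|f|(x),\quad\text{where}\quad A_rg(x)\coloneqq\frac1{2r}\int_{x-r}^{x+r}g(y)\,dy,
\]
acts boundedly on $W^{1,p}(\R)$ for $p>1$. At $p=1$, derivative bounds are due to Tanaka \cite{Tanaka} in the uncentered case and to Kurka \cite{Kurka} in the centered one. The uncentered operator even gains regularity: by a theorem of Aldaz and P\'erez L\'azaro \cite{APL}, it turns functions of bounded variation into absolutely continuous ones. For $M$ this fails, because a jump of $f$ may survive in $Mf$. One is thus led to the following problem, a case of \cite[Question~2]{GRK}.

\begin{question}\label{Q1}
If $f$ is continuous and of bounded variation, must $Mf$ be absolutely continuous?
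\end{question}

The first answer covering singular functions was given by Gonz\'alez-Riquelme and Kosz. Let $d\in(0,1)$. A positive Borel measure $\mu$ is a \emph{$d$-Ahlfors regular measure associated with} a closed set $E\subset[0,1]$ if it is supported on $E$ and, for some constant $C$,
\[
C^{-1}r^d\le\mu([x-r,x+r])\le Cr^d\qquad(x\in E,\ 0<r<1).
\]
Such a measure is finite and has no atoms. The model is the Cantor measure, whose distribution function is the Devil's staircase.

\begin{theorem}[{\cite[Theorem~1.1]{GRK}}]\label{main}
For $i=1,\dots,n$, let $d_i\in(0,1)$ and let $\mu_i$ be a $d_i$-Ahlfors regular measure associated with a closed set $E_i\subset[0,1]$. If $f(x)=\sum_{i=1}^n\mu_i([0,x])$, then $Mf$ is absolutely continuous.
\end{theorem}

We know of two earlier proofs. Both show that the contact set $\{Mf=f\}$ carries no mass of $df$. The proof in \cite{GRK} removes intervals from the image of this set recursively, selecting them with the Besicovitch and Vitali covering lemmas, and then runs an induction on $n$ involving local maximal operators. Lahti and Weigt \cite[Corollary~1.5]{LW} deduce Theorem~\ref{main} from a result, valid in all dimensions, on $BV$ functions with non-concave blow-ups. They find a point where the blow-up lies below its maximal function, transfer this information to the rescalings of $f$, and apply a density theorem.

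The purpose of this note is to give a direct proof, with no covering argument, recursion, induction or passage to a blow-up. If $f(x)$ is a density point of the image of the contact set, then $(Mf-f)(x-t)=o(t^d)$, where $d$ is the local dimension of $df$ at $x$. An elementary inequality, Lemma~\ref{key}, then shows that the increments of $f$ at $x$ are $o(t^d)$ too, contrary to Ahlfors regularity. The reduction to the contact set, and the observation that its image omits the intervals $(f(y),Mf(y))$, come from \cite{GRK}. Arguing at a density point is an idea used in \cite{LW}. The new ingredient is Lemma~\ref{key}, which can be viewed as a one-sided Calder\'on reproducing formula.

With some more work, the same lemma answers Question~\ref{Q1} in full.

\begin{theorem}\label{general}
If $f\colon\R\to\R$ is continuous and of bounded variation, then $Mf$ is absolutely continuous.
\end{theorem}

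\noindent To our knowledge this is new. The monotone case was stated as an open problem in \cite{GRK}. It is beyond the criterion of Lahti and Weigt, since there are singular measures with only linear blow-ups at almost every point; see \cite[Remark~1.7]{LW}.

Section~\ref{S2} contains the reduction to the contact set. In Section~\ref{S3} we prove Lemma~\ref{key} and Theorem~\ref{main}. Up to that point we use nothing beyond textbook real analysis. Section~\ref{S4}, which is not needed for Theorem~\ref{main}, contains the proof of Theorem~\ref{general}.

\section{Preliminaries and main reduction}\label{S2}

We write $m$ for Lebesgue measure, and \emph{null} means $m$-null. From now on $g\colon\R\to[0,\infty)$ is continuous and of bounded variation, $\mu=dg$ is its (signed) Stieltjes measure, and
\[
w\coloneqq Mg-g,\qquad K\coloneqq\{x\in\R;\ w(x)=0\}.
\]
The function $g$ is bounded and uniformly continuous, and all the averages $A_rg$ share its modulus of continuity. Hence $w$ is bounded, continuous and nonnegative, and $K$ is closed.

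We recall the Banach--Zarecki theorem: a continuous function of bounded variation which maps null sets to null sets is absolutely continuous. It gives the following reduction, as in \cite[Section~2]{GRK}.

\begin{proposition}\label{reduction}
If $Mg$ has bounded variation and $g(N)$ is null for every null set $N\subset K$, then $Mg$ is absolutely continuous.
\end{proposition}

\begin{proof}
Since $A_rg\to g$ uniformly as $r\to0$, each point outside $K$ has a neighborhood on which $Mg=\sup_{r\ge\rho}A_rg$ for some $\rho>0$. This supremum is Lipschitz, with constant $\|g\|_\infty/\rho$. Thus $Mg$ maps null subsets of $\R\setminus K$ to null sets. On $K$ it equals $g$, so the Banach--Zarecki theorem applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S3}

Put $\psi(v)\coloneqq\max\{1-|v|,0\}^2$ and $\varphi(v)\coloneqq\psi(v)/(1-v)$, with $\varphi(1)\coloneqq0$. Then $0\le\varphi\le1$, $\varphi$ vanishes outside $[-1,1]$, and $\varphi\ge\frac16$ on $[-\frac12,\frac12]$. The next lemma comes from averaging $A_rg-g$ over a family of intervals with a common right endpoint.

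\begin{lemma}\label{key}
For every $x\in\R$ and $s>0$,
\[
\int_\R\varphi\Big(\frac{t-x}{s}\Big)\,d\mu(t)\le4\int_0^\infty\frac{w(x-s\tau)}{(1+\tau)^2}\,d\tau.
\]
\end{lemma}

\begin{proof}
After a translation and a dilation, $x=0$ and $s=1$. For $y\in\R$ and $r>0$,
\begin{equation}\label{average}
A_rg(y)-g(y)=\frac1{2r}\int_0^r\big(\mu([y,y+h])-\mu([y-h,y])\big)\,dh=-\frac14\int_\R\psi'\Big(\frac{t-y}{r}\Big)\,d\mu(t),
\end{equation}
because $\psi'(v)=-2\sgn(v)\max\{1-|v|,0\}$. Moreover,
\[
-\int_0^\infty\psi'\Big(\frac{t+\tau}{1+\tau}\Big)\frac{d\tau}{(1+\tau)^2}=\varphi(t).
\]
Indeed, for $t\ge1$ both sides vanish, while for $t<1$ the substitution $v=\frac{t+\tau}{1+\tau}$ turns the left side into $-\frac1{1-t}\int_t^1\psi'(v)\,dv$. Now take $y=-\tau$ and $r=1+\tau$ in \eqref{average}. By Fubini's theorem,
\[
\int_\R\varphi\,d\mu=4\int_0^\infty\frac{A_{1+\tau}g(-\tau)-g(-\tau)}{(1+\tau)^2}\,d\tau\le4\int_0^\infty\frac{w(-\tau)}{(1+\tau)^2}\,d\tau.\qedhere
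\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $g=f$, so that $\mu=\mu_1+\dots+\mu_n$, and let $E\coloneqq E_1\cup\dots\cup E_n$. Like $f$, the function $Mf$ is bounded and nondecreasing. By Proposition~\ref{reduction} it is therefore enough to show that the $\sigma$-compact set $f(K)$ is null. Suppose it is not. The set $f(\R\setminus E)$ is countable, so by Lebesgue's density theorem there is $x\in K\cap E$ such that $f(x)$ is a density point of $f(K)$.

Let $d\coloneqq\min\{d_i;\ x\in E_i\}$. Since $\mu$ is finite, and $\mu_i$ vanishes near $x$ when $x\notin E_i$, there are $c,C>0$ with
\[
\mu([x-t,x+t])\ge ct^d\quad(0<t<1),\qquad\mu([x-t,x+t])\le Ct^d\quad(t>0).
\]

Let $t>0$ and $y\coloneqq x-t$. The interval $(f(y),Mf(y))$ has length $w(y)$. It lies in $[f(x)-Ct^d,f(x)]$, because $Mf(y)\le Mf(x)=f(x)$. It also misses $f(K)$: if $z\in K$, then $f(z)\le f(y)$ when $z\le y$, and $f(z)=Mf(z)\ge Mf(y)$ when $z\ge y$. As $f(x)$ is a density point of $f(K)$, we obtain
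\[
w(x-t)\le Ct^d\quad(t>0),\qquad w(x-t)=o(t^d)\quad(t\to0^+).
\]
For $0<s<1$, Lemma~\ref{key} gives
\[
\frac{c}{2^d}\le\frac{\mu([x-\frac s2,x+\frac s2])}{s^d}\le24\int_0^\infty\frac{w(x-s\tau)}{(s\tau)^d}\,\frac{\tau^d}{(1+\tau)^2}\,d\tau.
\]
Since $d<1$, the function $\tau^d(1+\tau)^{-2}$ is integrable. By dominated convergence the right side tends to $0$ as $s\to0$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{S4}

Here we use Kurka's theorem \cite[Theorem~1.2]{Kurka}: if $g\colon\R\to\R$ has bounded variation, then $\Var(Mg)\le C\Var(g)$ with an absolute constant $C$. In particular, $w$ has bounded variation. For monotone $g$ this is obvious, and Kurka's theorem is not needed.

In place of a pointwise estimate for $w$, we shall integrate Lemma~\ref{key} in $x$. Its right side is then handled by the classical argument for the Marcinkiewicz integral; compare \cite[Chapter~I, \S2.3]{Stein}.

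\begin{proposition}\label{contact}
If $N\subset K$ is a null Borel set, then $|\mu|(N)=0$.
\end{proposition}

\begin{proof}
Suppose not. Replacing $g(x)$ by $g(-x)$ if necessary, we may assume that $\mu^+(N)>0$. For $\mu^+$-almost every $x$ we have $\mu([x,x+h])/|\mu|([x,x+h])\to1$ as $h\to0^+$. (This is Lebesgue's differentiation theorem in the variable $|\mu|((-\infty,x])$, which is continuous in $x$.) By inner regularity, there are $\delta>0$ and a compact set $F\subset N$ of diameter at most $\delta$ such that $\mu^+(F)>0=\mu^-(F)$ and
\begin{equation}\label{positive}
|\mu|([x,x+h])\le2\mu([x,x+h])\qquad(x\in F,\ 0\le h\le\delta).
\end{equation}
Let $a\coloneqq\min F$, let $(a_j,b_j)$ be the bounded components of $\R\setminus F$, and put $\ell_j\coloneqq b_j-a_j\le\delta$.

\smallskip\noindent{\bf Step 1: moving away from the gaps.} Since $b_j\in K$, we have $A_{\ell_j}g(b_j)\le g(b_j)$. By \eqref{positive} and the first equality in \eqref{average},
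\[
\frac{\ell_j}{4}\,|\mu|\big([b_j,b_j+\tfrac12\ell_j]\big)\le\int_0^{\ell_j}\mu([b_j,b_j+h])\,dh\le\int_0^{\ell_j}\mu([b_j-h,b_j])\,dh\le\ell_j\,|\mu|((a_j,b_j)).
\]
Hence $\sum_j|\mu|([b_j,b_j+\frac12\ell_j])<\infty$. As $\mu$ has no atoms, dominated convergence shows that $\sum_j|\mu|([b_j,b_j+\epsilon\ell_j])$ tends to $0$ with $\epsilon$, and so does $|\mu|([a,a+\epsilon])$. We can therefore fix $\epsilon>0$ for which the compact null set
\[
S\coloneqq F\setminus\Big((-\infty,a+\epsilon)\cup\bigcup_j(a_j,b_j+\epsilon\ell_j)\Big)
\]
satisfies $\mu(S)>0$. For $s>0$ let $U_s\coloneqq\bigcup_{z\in S}[z-s,z]$. Then $m(U_s)\to0$ as $s\to0$.

\smallskip\noindent{\bf Step 2: an integrable majorant.} Let $x\in U_s$, choose $z\in S\cap[x,x+s]$, and let $y\le x$. Then $y\le z$ and $s+x-y\ge z-y$. By the definition of $S$, the last quantity is at least $\epsilon\ell_j$ if $y\in(a_j,b_j)$, and at least $a+\epsilon-y$ if $y<a$. Since $w=0$ on $F$, Lemma~\ref{key} with the substitution $y=x-s\tau$ yields
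\begin{equation}\label{majorant}
\frac1s\int_\R\varphi\Big(\frac{t-x}{s}\Big)\,d\mu(t)\le4\int_{-\infty}^x\frac{w(y)\,dy}{(s+x-y)^2}\le\frac{4\|w\|_\infty}{\epsilon}+4H(x),
\end{equation}
where
\[
H(x)\coloneqq\sum_j\int_{a_j}^{b_j}\frac{w(y)\,dy}{\max\{\epsilon\ell_j,|x-y|\}^2}.
\]
The function $H$ does not depend on $s$. It is integrable, because $w(a_j)=0$ and so
\[
\int_\R H(x)\,dx=\sum_j\frac4{\epsilon\ell_j}\int_{a_j}^{b_j}w(y)\,dy\le\frac4\epsilon\sum_j\sup_{(a_j,b_j)}w\le\frac4\epsilon\Var(w)<\infty.
\]

\smallskip\noindent{\bf Step 3: conclusion.} Integrate \eqref{majorant} over $x\in U_s$. Since $m(U_s)\to0$, we get
\[
\limsup_{s\to0}\int_\R\chi_s\,d\mu\le0,\quad\text{where}\quad\chi_s(t)\coloneqq\frac1s\int_{U_s}\varphi\Big(\frac{t-x}{s}\Big)\,dx.
\]
On the other hand, $0\le\chi_s\le2$ everywhere, $\chi_s\ge\int_0^1\varphi=\frac12$ on $S$, and $\chi_s$ vanishes outside the $2s$-neighborhood of $S$. The set $S$ is compact and $\mu^-(S)=0$, so $\liminf_{s\to0}\int\chi_s\,d\mu\ge\frac12\mu(S)>0$. This is a contradiction.
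\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $g=|f|$. Then $Mf=Mg$ has bounded variation by Kurka's theorem. Every null subset of $K$ lies in a null Borel set $N\subset K$. For each interval $I$ we have $m(g(I))\le|\mu|(I)$, so by outer regularity the outer measure of $g(N)$ is at most $|\mu|(N)$. This is zero by Proposition~\ref{contact}, and Proposition~\ref{reduction} completes the proof.
\end{proof}

\end{document}
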